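\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\dist}{dist}

\title{Separation of Approximation Classes of Deep Networks\\ by Their Activation Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the approximation classes of neural networks still depend on the activation function when neither the depth nor the size of the weights is restricted. We show that they do, in every dimension $d$ and every $L^p$, $0<p\le\infty$. Each Besov space $B^s_q(L^\tau)$ with $1/\tau=s/d+1/p$ contains a function that squared ReLU networks with $n$ weights approximate with error $e^{-cn}$, while ReLU networks of any depth do no better than $n^{-s/d}$, up to logarithms. The same gap separates tanh, GELU and other smooth activations from all powers of the ReLU. It follows that the known inclusions between the corresponding approximation classes are strict for all rates. We also show that such a gap between the ReLU and its square for a H\"older function in the uniform norm would imply $\mathsf{PSPACE}\not\subset\mathsf{P/poly}$.
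\end{abstract}

\section{Introduction}\label{sec:intro}
Many activation functions are in use in deep learning. From the point of view of approximation theory they look much alike. A deep network with one of them can imitate a neuron with another at a small cost, and approximation rates are routinely transferred in this way.

This suggests that, once the depth is free, the rate at which a given function can be approximated does not depend on the choice among the standard activations. The approximation classes of Gribonval, Kutyniok, Nielsen and Voigtlaender \cite{GKNV} turn this into a precise question.

\subsection*{Contribution}
We answer the question in the negative. We first recall what is known. Throughout, $n$ is the number of nonzero weights.

In \cite{GKNV} it was proved that, for unbounded depth, the class of the rectified linear unit (ReLU) is contained in that of its square, and that all rectified power units (RePU) of degree at least two have the same class. The first inclusion was shown to be strict for \emph{bounded} depth and sufficiently high rates. The case of unbounded depth was not decided there, and a finer description of the classes for degrees one and two was proposed as a topic for further research. We are not aware of a later answer. Separations between the ReLU and smooth activations at constant depth can be found in \cite{LWWZ}.

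For unbounded depth, the available results point towards equivalence. ReLU networks approximate $t^2$ to accuracy $\varepsilon$ with $O(\log(1/\varepsilon))$ weights \cite{Yarotsky}, and the usual smooth activations imitate the ReLU with constant overhead \cite{ZLZ}. In \cite{AliNouy} it was shown that on the Besov spaces $B^s_q(L^\tau)$ of the critical embedding line $1/\tau=s/d+1/p$, RePU networks attain the rate $s/d$ and ReLU networks attain every smaller rate. The separations involving rational activations in \cite{BNT,TT} compare powers of $\log(1/\varepsilon)$ with powers of $\log\log(1/\varepsilon)$. Differences of this size do not change the exponent of an algebraic rate.

We prove that a single function can have exponential convergence for RePU networks and, at the same time, an arbitrarily small algebraic rate for ReLU networks. We prove the same for smooth activations in comparison with RePU networks, so the saturation at degree two does not extend beyond piecewise polynomials. The lower bounds allow any depth and any real weights.

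Counting pieces cannot give such bounds, since a ReLU network with $n$ weights already has up to $2^{cn}$ pieces. We look at the \emph{positions} of the pieces instead. The knots of a small ReLU network satisfy a multilinear equation with rational coefficients, and independent square roots satisfy no such equation. A network that can square, however, places $2^k$ narrow bumps at such square roots with $O(k)$ weights. The use of an annihilating polynomial comes from algebraic complexity theory, where Strassen \cite{Strassen} introduced it to exhibit polynomials that are hard to evaluate; see also \cite{HS,BH}.

\subsection*{Outline}
Sections~\ref{sec:nn} and~\ref{sec:app} fix the setting and Section~\ref{sec:main} summarizes the results. Section~\ref{sec:prelim} collects known facts on emulation. Section~\ref{sec:knots} contains the algebraic part of the argument. In Section~\ref{sec:sep} we construct the separating functions and prove the main result, Theorem~\ref{thm:main}. Section~\ref{sec:holder} treats H\"older functions.

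\subsection*{Notation and Terminology}
We fix $d\in\N$ and $\Omega:=(0,1)^d$. We put $X_p:=L^p(\Omega)$ for $0<p<\infty$ and $X_\infty:=C(\overline\Omega)$, with (quasi-)norm $\|\cdot\|_p$ and $1/\infty:=0$. The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of the network size and of the level indices $k,K$. A polynomial is \emph{multilinear} if its degree in each variable is at most one.

For $s>0$ and $0<\tau,q\le\infty$, let $\omega(f,t)_\tau$ be the modulus of smoothness of order $\lfloor s\rfloor+1$ in $L^\tau(\Omega)$. The Besov space $B^s_q(L^\tau)$ consists of all $f\in L^\tau(\Omega)$ with
\[
 |f|_{B^s_q(L^\tau)}:=\big\|t^{-s}\omega(f,t)_\tau\big\|_{L^q((0,\infty),\,dt/t)}<\infty .
\]
With $\mu:=\min\{1,\tau,q\}$, both $\|\cdot\|_\tau^\mu$ and $|\cdot|_{B^s_q(L^\tau)}^\mu$ are subadditive.

\subsection{Neural Networks}\label{sec:nn}
We use the conventions of \cite{GKNV}. For a continuous $\sigma:\R\to\R$, a \emph{$\sigma$-network} of depth $L$ is a composition
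\[
 g=T_L\circ\boldsymbol\sigma_{L-1}\circ T_{L-1}\circ\dots\circ\boldsymbol\sigma_1\circ T_1,
 \qquad T_l(x)=A_lx+b_l,
\]
where $\boldsymbol\sigma_l$ applies either $\sigma$ or the identity to each coordinate. Its \emph{weights} are the nonzero entries of the matrices $A_l$. We identify a network with the function it realizes.

A hidden neuron without incoming weights is constant and can be absorbed into the biases of the next layer. We therefore always assume that a network with $n$ weights has at most $n$ hidden neurons.

The RePU of degree $r\in\N$ is $\rho_r(t):=\max\{0,t\}^r$, and $\rho_1$ is the ReLU. We write $\mathcal S$ for the set of the following six activations: the logistic function $1/(1+e^{-t})$; $\tanh t$; the softplus $\log(1+e^t)$; the ELU $\max\{0,t\}+\min\{0,e^t-1\}$; the SiLU $t/(1+e^{-t})$; and the GELU $t\Phi(t)$, where $\Phi$ is the standard normal distribution function.

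\subsection{Approximation Classes}\label{sec:app}
For $f\in X_p$ and $L\in\N\cup\{\infty\}$, let $E_n(f,\sigma,L)$ be the infimum of $\|f-g\|_p$ over all $\sigma$-networks $g$ with at most $n$ weights and depth at most $L$.

\begin{definition}[Approximation Classes \cite{GKNV}]
For $\alpha>0$ and $0<q\le\infty$, the class $A^\alpha_q(X_p,\sigma,L)$ consists of all $f\in X_p$ for which the sequence $\big(n^{\alpha-1/q}E_n(f,\sigma,L)\big)_{n\ge1}$ lies in $\ell^q$.
\end{definition}

We omit $L$ from both notations when $L=\infty$.

\subsection{Main Result}\label{sec:main}
We compare $\rho_r$ with a second activation $\sigma$ in two cases:
\begin{enumerate}[label=(\Alph*)]
\item $r=1$, and $\sigma$ is a RePU of degree at least two;
\item $r\in\N$ is arbitrary, and $\sigma\in\mathcal S$.
\end{enumerate}
In both cases, Theorem~\ref{thm:main} states that for all $d$, $p$, $\alpha$ and $q$,
\[
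 A^\alpha_q(X_p,\rho_r)\subsetneq A^\alpha_q(X_p,\sigma),
 \qquad\text{and even}\qquad
 \bigcap_{\alpha,q}A^\alpha_q(X_p,\sigma)\not\subset\bigcup_{\alpha,q}A^\alpha_q(X_p,\rho_r).
\]
The gap occurs within every Besov space on the critical line, for instance within $H^1((0,1)^3)$ when the error is measured in $L^6$. Table~\ref{tab:result} compares this with earlier results.

\begin{table}[ht]
\centering\small
\renewcommand\arraystretch{1.3}
\begin{tabular}{clclcl}
\toprule
Case & Function & Depth & Error with $\rho_r$ & Error with $\sigma$ & Reference\\
\midrule
(A) & $x_1^2$ & fixed & $\gtrsim n^{-C(L)}$ & $0$ & \cite{Yarotsky,GKNV}\\
(A) & $x_1^2$ & any & $\lesssim e^{-cn}$ & $0$ & \cite{Yarotsky}\\
(A) & some $f\in B^s_q(L^\tau)$ & any & $\gtrsim n^{-s/d}(\log n)^{-\beta}$ & $\lesssim e^{-cn}$ & this work\\
(B) & some $f\in B^s_q(L^\tau)$ & any & $\gtrsim n^{-s/d}(\log n)^{-\beta}$ & $\lesssim e^{-cn}$ & this work\\
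\bottomrule
\end{tabular}
\caption{Errors for one function and two activations, for large $n$. Here $s>0$ is arbitrary and $1/\tau=s/d+1/p$.}
\label{tab:result}
\end{table}

As a consequence, the deep ReLU classes, unlike Besov spaces, are not invariant under smooth changes of variables; see Corollary~\ref{cor:diffeo}.

\section{Preliminaries on Emulation}\label{sec:prelim}
The facts in this section are known, or are small variations of known facts. We include the short proofs.

We say that $\sigma$ \emph{emulates} a function $\varphi:\R\to\R$ if $\varphi$ is a locally uniform limit of $\sigma$-networks with a bounded number of weights and bounded depth.

\begin{lemma}[Emulation, cf.\ \cite{GKNV,ZLZ}]\label{lem:emul}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Suppose that $\sigma$ emulates each member of a finite set $\mathcal F$. There is $C$ such that every network with activations from $\mathcal F$, $n$ weights and depth $L$ is a locally uniform limit of $\sigma$-networks with at most $Cn$ weights and depth at most $CL$.
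\item Every RePU of degree at least two and every $\sigma\in\mathcal S$ emulates $t^2$ and all $\rho_r$.
\item Every $\sigma\in\mathcal S$ emulates $e^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Replace each of the at most $n$ hidden neurons by an approximating network, padded with identity neurons to a common depth. Locally uniform convergence of continuous maps is preserved under composition.

(ii) Let $\sigma$ be $C^2$ near $t_0$ with $\sigma''(t_0)\neq0$. Then
\[
 \frac{\sigma(t_0+ht)-2\sigma(t_0)+\sigma(t_0-ht)}{h^2\sigma''(t_0)}\to t^2\qquad(h\to0).
\]
Squares give products by polarization, so by (i) it remains to emulate $\rho_1$. For a RePU of degree $i$, use difference quotients of order $i-1$ and $\rho_i^{(i-1)}=i!\,\rho_1$. For the softplus, ELU, SiLU and GELU, use $\sigma(at)/a$ with $a\to\infty$. For the logistic function, use $t\sigma(at)$. The function $\tanh$ differs from the logistic function only by affine maps.

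(iii) Let $a\to\infty$. Use $e^a\sigma(t-a)$ for the logistic function and the softplus, $e^a(1+\sigma(t-a))$ for the ELU, and $\sigma(t-a)/\sigma(-a)$ for the SiLU. For the GELU, use $\sigma(t/a-a)/\sigma(-a)$, together with $\sigma(-u)=-(1+o(1))e^{-u^2/2}/\sqrt{2\pi}$ as $u\to\infty$.
\end{proof}

We also need the sawtooth construction of \cite{Telgarsky}. Let $\Lambda(t):=2\rho_1(t)-4\rho_1(t-\frac12)$. Its $i$-th iterate satisfies
\begin{equation}\label{eq:saw}
 \Lambda^{\circ i}(t)=2\dist(2^{i-1}t,\Z),\qquad t\in[0,1].
\end{equation}
It has $2^i$ affine pieces on $[0,1]$. Hence it is also realized there by a ReLU network with one hidden layer and $2^{i+1}$ weights.

\section{Knots of Networks and Algebraic Relations}\label{sec:knots}
A \emph{knot} of a piecewise polynomial $g:\R\to\R$ is a point that has no neighborhood on which $g$ is a polynomial. On an interval without knots, $g$ is a single polynomial. We show that the knots of a small network satisfy algebraic relations over $\Q$, and then exhibit points that do not.

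\subsection{Relations Among Knots}

\begin{lemma}[Equations for Knots]\label{lem:eq}
Let $r,m\in\N$. There is a finite set $\mathcal U\subset\Z[w_1,\dots,w_{2m},x]$ with the following property. For every $\rho_r$-network $g:\R\to\R$ with at most $m$ weights there is $w\in\R^{2m}$ such that each knot of $g$ is a root of a nonzero polynomial $u(w,\cdot)$ with $u\in\mathcal U$. The pieces of $g$ have degree at most $r^m$. If $r=1$, every $u\in\mathcal U$ has degree at most $1$ in $x$ and total degree at most $m$ in $w$.
\end{lemma}

\begin{proof}
Number the at most $m$ hidden neurons layer by layer. Let $w$ list their incoming weights and their biases, padded with zeros. There are finitely many possible graphs of connections. A \emph{state} assigns to each hidden neuron one of the maps $t\mapsto t$, $t\mapsto t^r$, $t\mapsto0$. Given a graph and a state, the input of the $i$-th neuron becomes a polynomial $u_i\in\Z[w,x]$ of degree at most $r^{i-1}$ in $x$. For $r=1$, its degree in $w$ is at most $i$. Let $\mathcal U$ be the set of all these polynomials.

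Fix $x_0\in\R$ and go through the neurons in order. Suppose that, near $x_0$, each of the first $i-1$ neurons acts as one of the three maps. Then the input of the $i$-th neuron equals some $u_i(w,\cdot)$ near $x_0$. This neuron also acts as one of the three maps near $x_0$, unless $u_i(w,\cdot)$ is a nonzero polynomial that vanishes at $x_0$. If this exception never occurs, $g$ is a polynomial of degree at most $r^m$ near $x_0$. The exception occurs for only finitely many $x_0$, and the claims follow.
\end{proof}

\begin{lemma}[Annihilating Polynomials]\label{lem:ann}
Let $r,m,N\in\N$ with $N>2m$. There is a finite set $\mathcal Q$ of nonzero polynomials in $\Q[x_1,\dots,x_N]$ such that every $N$-tuple of knots of a univariate $\rho_r$-network with at most $m$ weights is a zero of some $Q\in\mathcal Q$. If $r=1$ and $(4N)^{2m}<2^N$, all members of $\mathcal Q$ can be chosen multilinear.
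\end{lemma}

\begin{proof}
Let $D$ and $\Delta$ bound the degrees in $x$ and in $w$ of the members of $\mathcal U$. Let $z_1,\dots,z_N$ be knots of one network, with parameter $w^*$ as in Lemma~\ref{lem:eq}. For each $j$, take the polynomial $u\in\mathcal U$ belonging to $z_j$, let $e_j\in[1,D]$ be the degree of $u(w^*,\cdot)$, and delete from $u$ all terms of degree greater than $e_j$ in $x$. This gives polynomials
\[
 u_j(w,x)=c_j(w)x^{e_j}+(\text{lower powers of }x),\qquad c_j(w^*)\ne0,\quad u_j(w^*,z_j)=0 .
\]
Only finitely many tuples $(u_1,\dots,u_N)$ arise in this way. It suffices to construct a polynomial $Q$ that depends only on this tuple.

Let $T\in\N$. For $0\le i\le T$ there is $R_{j,i}\in\Z[w,x]$ with
\[
 c_j^T x^i\equiv R_{j,i}\pmod{u_j},\qquad \deg_xR_{j,i}<e_j,\qquad\deg_wR_{j,i}\le T\Delta .
\]
To see this, put $R'_0:=1$ and $R'_{i+1}:=c_jxR'_i-\gamma_iu_j$, where $\gamma_i(w)$ is the coefficient of $x^{e_j-1}$ in $R'_i$. By induction, $R'_i\equiv c_j^ix^i$, $\deg_xR'_i<e_j$ and $\deg_wR'_i\le i\Delta$. Now take $R_{j,i}:=c_j^{T-i}R'_i$.

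Consider the $\Q$-linear map defined by
\[
 x_1^{i_1}\cdots x_N^{i_N}\longmapsto\prod_{j=1}^NR_{j,i_j}(w,x_j),\qquad 0\le i_1,\dots,i_N\le T .
\]
Its values have degree less than $D$ in each $x_j$ and degree at most $NT\Delta$ in the $2m$ variables $w$. Hence its kernel contains some $Q\ne0$ as soon as
\begin{equation}\label{eq:count}
 D^N\binom{NT\Delta+2m}{2m}<(T+1)^N .
\end{equation}
For this $Q$, the product $Q\prod_jc_j^T$ lies in the ideal generated by the $u_j(w,x_j)$. Evaluating at $(w^*,z_1,\dots,z_N)$ gives $Q(z_1,\dots,z_N)=0$.

Since $N>2m$, inequality \eqref{eq:count} holds for large $T$. If $r=1$, take $D=1$, $\Delta=m$ and $T=1$. The left side of \eqref{eq:count} is then at most $(e(N+2)/2)^{2m}\le(4N)^{2m}$, and $Q$ is multilinear.
\end{proof}

\subsection{Independent Points}
For $\theta\in[\frac14,\frac12]$ define
\[
 \phi(x):=\tfrac12x^2+\theta x\quad\text{in case (A)},\qquad
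 \phi(x):=\theta(e^x-1)\quad\text{in case (B)}.
\]
In both cases $\frac14\le\phi'\le2$ on $[0,1]$, and $[0,\frac25]\subset\phi([0,1])\subset[0,1]$. By $\phi^{-1}$ we mean the inverse of $\phi|_{[0,1]}$.

\begin{lemma}[Independence]\label{lem:indep}
There is $\theta\in[\frac14,\frac12]$ such that
\[
 Q\big(\phi^{-1}(t_1),\dots,\phi^{-1}(t_N)\big)\ne0
\]
for all $N$, all distinct rationals $t_1,\dots,t_N\in(0,\frac14]$, and all nonzero $Q\in\Q[x_1,\dots,x_N]$, where $Q$ is assumed multilinear in case (A).
\end{lemma}

\begin{proof}
There are countably many choices of $(N,t,Q)$, and for each of them the left side is analytic in $\theta$. So it suffices to show that it does not vanish identically. Suppose that it does. Then so do all its analytic continuations.

In case (A), $\phi^{-1}(t_j)=\sqrt{\theta^2+2t_j}-\theta$. Continuation around the branch point $\mathrm i\sqrt{2t_j}$ alone changes the sign of the $j$-th root and of no other. Thus $Q$ vanishes on a product of $N$ sets with two elements each. Since $Q$ is multilinear, $Q=0$.

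In case (B), $\phi^{-1}(t_j)=\log(\theta+t_j)-\log\theta$. Continuation around $-t_j$ alone adds $2\pi\mathrm i$ to the $j$-th argument and leaves the others unchanged. Thus $Q$ vanishes on a product of infinite sets, and again $Q=0$.
\end{proof}

From now on, $\theta$ is fixed as in Lemma~\ref{lem:indep}.

\section{Separation of Approximation Classes}\label{sec:sep}
Fix $0<p\le\infty$ and a pair $(r,\sigma)$ as in (A) or (B). The separating functions are sums of narrow bumps centered at the points of Lemma~\ref{lem:indep}. We first note that a narrow bump forces a nearby knot.

\begin{lemma}[Narrow Bumps]\label{lem:bump}
For $D\in\N$ and $\eta>0$ there is $\delta_0(D,\eta,p)>0$ such that the following holds for $0<\delta\le\delta_0$. If a continuous function $b$ on $(-\eta,\eta)$ satisfies $b\ge1$ on $[-\delta/4,\delta/4]$ and $b=0$ outside $[-4\delta,4\delta]$, then
\[
 \|b-P\|_{L^p(-\eta,\eta)}\ge\tfrac14(\delta/2)^{1/p}
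\]
for every polynomial $P$ of degree at most $D$.
\end{lemma}

\begin{proof}
Let $\delta<\min\{1,\eta/10\}$ and suppose that the inequality fails. Then $\|P\|_{L^p(\eta/2,\eta)}\le1$. By equivalence of quasi-norms in finite dimension, $|P'|\le C(D,\eta,p)$ on $(-\eta,\eta)$. Each of the intervals $[-\delta/4,\delta/4]$ and $[9\delta/2,5\delta]$ has length $\delta/2$, so each contains a point where $|b-P|<\frac14$. The values of $P$ at these two points differ by more than $\frac12$. Hence $\frac12<6\delta\,C(D,\eta,p)$, which is false for small $\delta$.
\end{proof}

We now describe the construction. For $k\ge6$ put
\[
 J_k:=\{2^k,\dots,2^{k+1}-1\},\qquad
 \xi_{k,j}:=\phi^{-1}(j4^{-k})\quad(j\in J_k),\qquad
 m_k:=\lfloor2^{k-3}/k\rfloor .
\]
The open intervals $I_{k,j}:=\{x\in(0,1):|\phi(x)-j4^{-k}|<4^{-k}/8\}$, for $k\ge6$ and $j\in J_k$, are pairwise disjoint.

Let $N:=2^{k-1}$. Since $2m_k(k+1)<N$, we have $N>2m_k$ and $(4N)^{2m_k}<2^N$. Let $\mathcal Q$ be the finite set from Lemma~\ref{lem:ann} for $m=m_k$, chosen multilinear in case (A). By Lemma~\ref{lem:indep}, no member of $\mathcal Q$ vanishes at a tuple of $N$ distinct points $\xi_{k,j}$. By continuity, none vanishes in a small neighborhood of such a tuple. Hence there is $\eta_k>0$ such that the intervals $U_{k,j}:=(\xi_{k,j}-\eta_k,\xi_{k,j}+\eta_k)$ lie in $I_{k,j}$ and have the following property:
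\begin{equation}\label{eq:free}
\parbox{0.82\textwidth}{for every univariate $\rho_r$-network with at most $m_k$ weights, at least $2^{k-1}$ of the $2^k$ intervals $U_{k,j}$ contain no knot.}
\end{equation}
Set $\delta_k:=\min\{4^{-k}/8,\ \delta_0(r^{m_k},\eta_k,p)\}$ and $M_k:=2^k\delta_k^d$.

Let $\nu\in\N$ and $\psi(z):=\rho_\nu(1-|z|^2)$ for $z\in\R^d$. For $x\in\overline\Omega$ write $y:=(x_2-\frac12,\dots,x_d-\frac12)$; this variable is absent if $d=1$. Define
\[
 \psi_{k,j}(x):=\psi\Big(\frac{\phi(x_1)-j4^{-k}}{\delta_k},\frac y{\delta_k}\Big),\qquad
 h_k:=M_k^{-1/p}\sum_{j\in J_k}\psi_{k,j}.
\]
The bounds on $\phi'$ give
\begin{equation}\label{eq:size}
\begin{aligned}
 \psi_{k,j}(x)&=0 &&\text{unless } x_1\in I_{k,j},\ |x_1-\xi_{k,j}|\le4\delta_k\text{ and }|y|\le\delta_k,\\
 \psi_{k,j}(x)&\ge2^{-\nu} &&\text{if } |x_1-\xi_{k,j}|\le\delta_k/4\text{ and }|y|\le\delta_k/2 .
\end{aligned}
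\end{equation}
So the bumps do not overlap, the support of $h_k$ has measure $\lesssim M_k$, and $\|h_k\|_p\lesssim1$. For every positive null sequence $(a_k)\in\ell^p$ we obtain a function
\begin{equation}\label{eq:f}
 f:=\sum_{k\ge6}a_kh_k\in X_p .
\end{equation}

\begin{lemma}[Besov Regularity]\label{lem:besov}
Let $s>0$, $1/\tau=s/d+1/p$, $0<q\le\infty$ and $\nu\ge\lfloor s\rfloor+2$. Then $\|h_k\|_\tau+|h_k|_{B^s_q(L^\tau)}\lesssim2^{ks/d}$.
\end{lemma}

\begin{proof}
We have $\|h_k\|_\tau\lesssim M_k^{1/\tau-1/p}=M_k^{s/d}$. Let $i:=\lfloor s\rfloor+1$. Then $h_k\in C^i$, and its derivatives of order $i$ are $\lesssim M_k^{-1/p}\delta_k^{-i}$. A difference of order $i$ with step at most $\delta_k$ is supported in a set of measure $\lesssim M_k$. Therefore
\[
 \omega(h_k,t)_\tau\lesssim M_k^{s/d}\min\{1,t/\delta_k\}^i .
\]
Since $0<s<i$, this gives $|h_k|_{B^s_q(L^\tau)}\lesssim M_k^{s/d}\delta_k^{-s}=2^{ks/d}$.
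\end{proof}

\begin{lemma}[Direct Estimates]\label{lem:direct}
Let $f$ be as in \eqref{eq:f}. There are constants $C=C(d,\nu,\sigma)$ and $L_0=L_0(\nu,\sigma)$ such that, for all $K\ge6$,
\begin{enumerate}[label=(\roman*)]
\item $E_n(f,\sigma)\lesssim\|(a_k)_{k>K}\|_{\ell^p}$ whenever $n\ge CK$;
\item $E_n(f,\sigma,L_0)\lesssim\|(a_k)_{k>K}\|_{\ell^p}$ whenever $n\ge C2^{K/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The partial sum $f_K:=\sum_{k\le K}a_kh_k$ satisfies $\|f-f_K\|_p\lesssim\|(a_k)_{k>K}\|_{\ell^p}$. By Lemma~\ref{lem:emul}, it suffices to realize $f_K$ exactly on $\overline\Omega$ with the activations $\rho_1$, $\rho_\nu$, $t^2$ and, in case (B), $e^t$. These compute $\phi(x_1)$ and $|y|^2$ in one hidden layer.

For $t\in[0,1]$ let
\[
 v_k(t):=\tfrac12\Lambda^{\circ(2k+1)}(t)+\rho_1\big(2^k-\tfrac12-4^kt\big)+\rho_1\big(4^kt-2^{k+1}+\tfrac12\big).
\]
By \eqref{eq:saw}, the first term is $\dist(4^kt,\Z)$. If $4^kt\in[2^k-\frac12,2^{k+1}-\frac12]$, then $v_k(t)=\dist(4^kt,J_k)$. Otherwise both $v_k(t)$ and $\dist(4^kt,J_k)$ are at least $\frac12>4^k\delta_k$. It follows that
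\begin{equation}\label{eq:hk}
 h_k(x)=M_k^{-1/p}\,\psi\Big(\frac{v_k(\phi(x_1))}{4^k\delta_k},\frac y{\delta_k}\Big).
\end{equation}

For (i), add the levels one after the other. Carry along four numbers: $t=\phi(x_1)$, $|y|^2$, $\Lambda^{\circ(2k+1)}(t)$ and the current partial sum. By \eqref{eq:hk}, passing from $k$ to $k+1$ costs a bounded number of weights.

For (ii), compute the levels in parallel. Write $\Lambda^{\circ(2k+1)}$ as a composition of four iterates of order at most $k/2+1$, and realize each with one hidden layer. This gives $h_k$ in bounded depth with $\lesssim2^{k/2}$ weights. Now sum over $k\le K$.
\end{proof}

\begin{lemma}[Lower Estimate]\label{lem:lower}
Let $f$ be as in \eqref{eq:f}. Then $E_{m_k}(f,\rho_r)\gtrsim a_k$ for all $k\ge6$.
\end{lemma}

\begin{proof}
Let $g$ be a $\rho_r$-network with at most $m_k$ weights. Fix $y$ with $|y|\le\delta_k/2$, and let $f_y$ and $g_y$ be the resulting functions of $x_1$. Then $g_y$ is a univariate $\rho_r$-network with at most $m_k$ weights. By \eqref{eq:free} and Lemma~\ref{lem:eq}, there are at least $2^{k-1}$ indices $j$ for which $g_y$ is a polynomial of degree at most $r^{m_k}$ on $U_{k,j}$.

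On $U_{k,j}$, only the bump $\psi_{k,j}$ contributes to $f_y$. By \eqref{eq:size}, Lemma~\ref{lem:bump} applies to a translate of $2^\nu\psi_{k,j}$. For each of these indices it gives
\[
 \|f_y-g_y\|_{L^p(U_{k,j})}\ge2^{-\nu-2}a_kM_k^{-1/p}(\delta_k/2)^{1/p}.
\]
For $p=\infty$ this is the claim. For $p<\infty$, sum the $p$-th powers over $j$ and integrate over $y$:
\[
 \|f-g\|_p^p\gtrsim\delta_k^{d-1}\cdot2^{k}\cdot a_k^pM_k^{-1}\delta_k=a_k^p .\qedhere
\]
\end{proof}

The main result now follows by choosing the coefficients $a_k$.

\begin{theorem}[Separation]\label{thm:main}
Let $d\in\N$ and $0<p\le\infty$, and let $(r,\sigma)$ be as in (A) or (B).
\begin{enumerate}[label=(\roman*)]
\item Let $s>0$, $1/\tau=s/d+1/p$ and $0<q\le\infty$. There are $f\in B^s_q(L^\tau)\cap X_p$ and $c,\beta>0$ such that
\[
 E_n(f,\sigma)\lesssim e^{-cn}\qquad\text{and}\qquad E_n(f,\rho_r)\gtrsim n^{-s/d}(\log n)^{-\beta}\qquad(n\ge2).
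\]
\item Some $f\in X_p$ belongs to $A^\alpha_q(X_p,\sigma)$ for all $\alpha,q$, and to $A^\alpha_q(X_p,\rho_r)$ for no $\alpha,q$. In particular, for all $\alpha>0$ and $0<q\le\infty$,
\[
 A^\alpha_q(X_p,\rho_r)\subsetneq A^\alpha_q(X_p,\sigma).
\]
\item There is a depth $L_0$, depending only on $\sigma$, such that $A^\alpha_q(X_p,\sigma,L_0)\not\subset A^\alpha_q(X_p,\rho_r)$ for all $\alpha>0$ and $0<q\le\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $n\ge2$ let $k(n)$ be the least $k\ge6$ with $m_k\ge n$. By the definition of $m_k$ and by Lemma~\ref{lem:lower},
\begin{equation}\label{eq:kn}
 2^{k(n)}\lesssim n\log n\qquad\text{and}\qquad E_n(f,\rho_r)\gtrsim a_{k(n)} .
\end{equation}

(i) Take $\nu:=\lfloor s\rfloor+2$, $\mu:=\min\{1,\tau,q\}$ and $a_k:=2^{-ks/d}k^{-2/\mu}$. By Lemma~\ref{lem:besov} and subadditivity,
\[
 \|f\|_\tau^\mu+|f|_{B^s_q(L^\tau)}^\mu\lesssim\sum_kk^{-2}<\infty .
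\]
Lemma~\ref{lem:direct}(i) gives the upper bound, and \eqref{eq:kn} gives the lower bound with $\beta=s/d+2/\mu$.

(ii) Take $\nu:=1$ and $a_k:=e^{-\sqrt k}$. Then, for some $c,C>0$,
\[
 E_n(f,\sigma)\lesssim e^{-c\sqrt n},\qquad E_n(f,\rho_r)\gtrsim e^{-C\sqrt{\log n}} .
\]
The first bound decays faster, and the second more slowly, than every negative power of $n$. The inclusion of the classes follows from Lemma~\ref{lem:emul}, which gives $E_{Cn}(\cdot,\sigma)\le E_n(\cdot,\rho_r)$ for a suitable integer $C$.

(iii) Take $\nu:=1$ and $a_k:=2^{-2\alpha k/3}$. Lemma~\ref{lem:direct}(ii) gives $E_n(f,\sigma,L_0)\lesssim n^{-4\alpha/3}$, while \eqref{eq:kn} gives $E_n(f,\rho_r)\gtrsim(n\log n)^{-2\alpha/3}$.
\end{proof}

For $1<p<\infty$ and $q\le\tau$, it is proved in \cite{AliNouy} that every $f\in B^s_q(L^\tau)$ satisfies $E_n(f,\rho_r)\lesssim n^{-\bar s/d}$ for all $\bar s<s$. In this range, the function in (i) therefore has the smallest $\rho_r$-exponent that occurs in its Besov space.

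\begin{corollary}[Change of Variables]\label{cor:diffeo}
For all $d\in\N$ and $0<p\le\infty$ there are a quadratic diffeomorphism $\Psi$ of $\overline\Omega$ and a function $F\in X_p$ such that $F$ belongs to all classes $A^\alpha_q(X_p,\rho_1)$ and $F\circ\Psi$ belongs to none.
\end{corollary}

\begin{proof}
Take $f$ from the proof of Theorem~\ref{thm:main}(ii) in case (A). Let
\[
 \Psi(x):=(\phi(x_1)/\phi(1),x_2,\dots,x_d),\qquad F:=f\circ\Psi^{-1}.
\]
The levels of $F$ are given by \eqref{eq:hk} with $\phi(x_1)$ replaced by the linear function $\phi(1)x_1$. So only $\psi$ has to be approximated.

Let $S$ be the piecewise linear interpolant of $t^2$ on the grid $2^{-K}\Z\cap[0,1]$. It satisfies $0\le S(t)-t^2\le4^{-K}$ and is a ReLU network with $O(K)$ weights \cite{Yarotsky}. The function
\[
 z\mapsto\rho_1\Big(1-\sum_{i=1}^dS(\min\{|z_i|,1\})\Big)
\]
vanishes for $|z|\ge1$ and differs from $\psi$ by at most $d4^{-K}$. Use it in place of $\psi$ for the levels $k\le K$, and add these levels as in Lemma~\ref{lem:direct}(i). This gives a ReLU network with $O(K^2)$ weights and error $\lesssim4^{-K}+\|(e^{-\sqrt k})_{k>K}\|_{\ell^p}$, which decays faster than every negative power of $K$.
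\end{proof}

\section{H\"older Functions}\label{sec:holder}
For $p=\infty$, the Besov spaces strictly above the critical line consist of H\"older functions. We show that extending Theorem~\ref{thm:main}(i) or (ii) to these spaces in case (A) would settle an open problem in circuit complexity. We use two known results.

\begin{theorem}[Counting and Majority Certificates]\label{thm:tools}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item \textup{(Goldberg and Jerrum \cite{GJ})} Suppose that a family of Boolean-valued functions with $P$ real parameters is evaluated by an algorithm with at most $t$ arithmetic operations and comparisons. Then its VC dimension is $O(Pt)$.
\item \textup{(Aaronson and Drucker \cite{AD})} Let $\mathcal C$ be a set of Boolean functions on $\{0,1\}^b$. Every $\chi\in\mathcal C$ is the pointwise majority of $O(b)$ members of $\mathcal C$, each of which is determined within $\mathcal C$ by its values at $O(\log\#\mathcal C)$ points.
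\end{enumerate}
\end{theorem}

\begin{proposition}[Conditional Simulation]\label{prop:barrier}
Assume that the existential theory of the reals is decided by Boolean circuits of polynomial size. Let $p=\infty$ and $r\ge2$. There is $\kappa=\kappa(d,r)\in\N$ such that every $f$ that is H\"older continuous with exponent $\gamma\in(0,1]$ satisfies
\[
 E_{n^\kappa}(f,\rho_1)\le E_n(f,\rho_r)+C_f2^{-\gamma n}\qquad(n\ge2).
\]
\end{proposition}

\begin{proof}
We may assume $0\le f\le1$. Let $G:=2^{-n}\Z\cap[0,1)$. For a $\rho_r$-network $g$ with at most $n$ weights, let $\chi_g(z,t)$ be the truth value of $g(z)\ge t$ for $(z,t)\in G^d\times G$. This is a Boolean function of $(d+1)n$ bits. Let $\mathcal C$ be the set of all $\chi_g$. There are $2^{O(n^2)}$ architectures, and each gives VC dimension $O(n^2)$ by Theorem~\ref{thm:tools}(i). By the Sauer--Shelah lemma, $\log\#\mathcal C=O(n^3)$.

Fix $g$ and write $\chi_g$ as a majority of functions $\chi_i$ as in Theorem~\ref{thm:tools}(ii). Fix an architecture that realizes $\chi_i$. Then $\chi_i(z,t)=1$ if and only if some parameters for this architecture give the prescribed values at the $O(n^3)$ determining points and the value $1$ at $(z,t)$. With one variable for each parameter and each neuron value, this is an existential sentence of polynomial length. By assumption, $\chi_i$ has a circuit of polynomial size, and hence so does $\chi_g$. Binary search in $t$ now gives a circuit of polynomial size for a map $\tilde g:G^d\to G$ with $|\tilde g-f|\le\|f-g\|_\infty+2^{-n}$ on $G^d$.

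It remains to pass from the grid to $\overline\Omega$. Let $\varepsilon:=2^{-n}/(2d+1)$. Call $u\in[0,1)$ \emph{good} if it lies in no interval $(z-\varepsilon,z)$ with $z\in2^{-n}\Z$. The first $n$ bits of a good $u$ are obtained one at a time with the ramp $(\rho_1(\cdot+\varepsilon)-\rho_1)/\varepsilon$. Boolean gates are ReLU networks of bounded size. So there is a ReLU network $H$ of polynomial size such that, at every point whose coordinates are all good, $H$ equals $\tilde g$ of that point rounded down to $G^d$.

We finish with a median of shifts, as in \cite{LSYZ}. For $x\in\overline\Omega$ and $1\le i\le2d+1$, let $x^{(i)}$ have the coordinates $\rho_1(x_l-i\varepsilon)$. Each coordinate fails to be good for at most one $i$. Hence at least $d+1$ of the values $H(x^{(i)})$ lie within $\|f-g\|_\infty+C_f2^{-\gamma n}$ of $f(x)$, and so does their median. The median of $2d+1$ numbers is a ReLU network whose size depends only on $d$.
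\end{proof}

The existential theory of the reals lies in $\mathsf{PSPACE}$ \cite{Canny}. A H\"older function that has all algebraic RePU rates in the uniform norm, but not all algebraic ReLU rates, would therefore prove $\mathsf{PSPACE}\not\subset\mathsf{P/poly}$.

\begin{remark}[Scope]
The widths $\delta_k$ come from a finiteness argument and are not explicit. The efficient networks of Lemma~\ref{lem:direct} use correspondingly large weights, as the definitions in \cite{GKNV} allow. We make no claim about classes defined with a bound on the size of the weights. Proposition~\ref{prop:barrier} does not address a gap by a fixed power of $n$ for H\"older functions, and we leave that question open.
\end{remark}

\end{document}
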